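\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Hess}{\mathcal{H}ess(\mathsf{S},h)}
\DeclareMathOperator{\pt}{pt}

\begin{document}

\title[Short proofs for the Harada--Precup--Tymoczko classes]{Short proofs for the Harada--Precup--Tymoczko classes on regular semisimple Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Harada, Precup, and Tymoczko attached to each two-part composition of $n$ a family of classes in the $T$-equivariant cohomology of a regular semisimple Hessenberg variety. They showed that, in certain cases, the orbits of these classes under the dot action are linearly independent. We give short proofs of their three theorems, using nothing beyond the Goresky--Kottwitz--MacPherson description of the cohomology ring. A formula in terms of positions, in place of coset factorizations, shows in a few lines that the classes are well defined. Both independence theorems then follow from a single divided difference identity, which also removes several of their hypotheses.
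\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A regular semisimple Hessenberg variety $\Hess$ is a smooth subvariety of the variety of complete flags in $\C^n$. It depends on a diagonal matrix $\mathsf{S}$ with distinct eigenvalues and a Hessenberg function $h$, and it is preserved by the torus $T$ of invertible diagonal matrices. The theory of Goresky, Kottwitz, and MacPherson (GKM) \cite{GKM} identifies $H_T^*(\Hess)$ with a ring of polynomial-valued functions on the symmetric group $S_n$, and Tymoczko \cite{Tym} used this model to define the dot action of $S_n$.

By the work of Shareshian--Wachs \cite{SW}, Brosnan--Chow \cite{BC}, and Guay-Paquet \cite{GP16}, the Stanley--Stembridge conjecture is a statement about the dot action. That conjecture has been proved by Hikita \cite{Hik}, and a proof of its graded refinement is announced in \cite{OAI}. One would also like explicit classes that the dot action permutes; see \cite{AHM, CHL, CP} for results in this direction. Harada, Precup, and Tymoczko \cite{HPT} constructed such classes $f_\lambda^{(k)}$, supported on several cosets of a Young subgroup $S_\lambda$. The purpose of this paper is to simplify the proofs of their results.

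Their main theorem \cite[Theorem 4.8]{HPT} is the following. The function $f_\lambda^{(k)}$ and the set of roots $\mathcal{S}_k$ are defined in Section~\ref{sec:classes}.

\begin{THM}[Theorem~\ref{thm:class}]\label{THM1}
Let $h$ be a Hessenberg function, $\lambda=(\lambda_1,\lambda_2)$ a composition of $n$, and $0\le k\le\lambda_2$. Suppose that $\lambda_1=1$ or $h(k+2)=n$. Then $f_\lambda^{(k)}\in H_T^{2|\mathcal{S}_k|}(\Hess)$.
\end{THM}

The definition of $f_\lambda^{(k)}(w)$ uses the factorization $w=yv$, where $y\in S_\lambda$ and $v$ is a shortest coset representative. The proof in \cite{HPT}, which is the only earlier one we know of when $\lambda_1>1$, tracks this factorization along each edge of the GKM graph. Doing so takes decompositions of inversion sets, several properties of Bruhat order, and a calculation with reduced words. We observe that each nonzero value of $f_\lambda^{(k)}$ is simply $w(P_m)$, where $P_m$ is an explicit polynomial indexed by one position $m$. The factorization is then no longer needed, and the GKM conditions can be read from $P_m$.

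The same formula makes linear relations easy to analyze.

\begin{THM}[Theorem~\ref{thm:orbit}]\label{THM2}
In the setting of Theorem~\ref{THM1}, suppose that $h(1)\le k$. Then the $S_n$-orbit of $f_\lambda^{(k)}$ is linearly independent over $H_T^*(\pt)$, and its stabilizers are the conjugates of $S_\lambda$.
\end{THM}

This is proved in \cite[Theorem 5.1]{HPT} for $k=\lambda_2-1$, with a further restriction on $h$ when $\lambda_1>1$. For $k<\lambda_2$ the hypothesis $h(1)\le k$ cannot be weakened (Remark~\ref{rem:sharp}).

\begin{THM}[Theorem~\ref{thm:union}]\label{THM3}
Let $\lambda=(1,n-1)$ and suppose that $h(i)>i$ for all $i<n$. Then the $S_n$-orbits of the classes $f_\lambda^{(k)}$ with $h(1)\le k\le n-1$, taken together, are linearly independent over $H_T^*(\pt)$.
\end{THM}

This contains \cite[Theorem 6.2]{HPT}, which treats the two orbits $k=n-2$ and $k=n-1$ when $h(1)<n-1$ and the two classes have the same polynomial degree, at least $2$. The original proofs of the two independence theorems determine how the supports of the classes intersect, and then solve linear systems at specially chosen permutations. Here both steps are replaced by the identity in Lemma~\ref{lem:diff}. As in \cite{HPT}, the independence is over $H_T^*(\pt)$, and we make no claim about the images in ordinary cohomology.

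Our arguments have precedents. For $\lambda_1=1$, the formula $w(P_m)$ gives, after reversing the positions, classes introduced by Abe, Harada, Horiguchi, and Masuda \cite[Lemma 10.2]{AHHM}; see also \cite{AHM} and \cite[Lemma 4.1]{AMS}. Writing the value of a class at $w$ in the form $w(P)$ is the change of coordinates that relates $\Hess$ to its twin manifold \cite{AB, KL}. Comparing the values at $w$ and $ws_k$ amounts to applying a right divided difference operator, which Guay-Paquet \cite{GP25} studies on these rings. Horiguchi \cite[Section 2]{Hor} uses a recursion of the same shape as Lemma~\ref{lem:diff}(1) for the defining relations of the cohomology rings of regular nilpotent Hessenberg varieties. Our proofs do not depend on any of these results.

Section~\ref{sec:background} fixes notation. Sections~\ref{sec:classes}, \ref{sec:orbit}, and~\ref{sec:union} prove Theorems~\ref{THM1}, \ref{THM2}, and~\ref{THM3}, respectively.

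\section{Background}\label{sec:background}

We write $[a,b]=\{a,a+1,\ldots,b\}$, which is empty if $a>b$, and $[b]=[1,b]$. Empty products equal $1$. Cohomology has complex coefficients.

\subsection{Hessenberg varieties and Hessenberg functions}

A \textbf{Hessenberg function} is a nondecreasing map $h:[n]\to[n]$ with $h(i)\ge i$ for all $i$. It is \textbf{connected} if $h(i)>i$ for all $i<n$. The variety $\Hess$ consists of the complete flags $V_\bullet$ in $\C^n$ with $\mathsf{S}V_i\subseteq V_{h(i)}$ for all $i$.

\subsection{Equivariant cohomology and the dot action}

The group $S_n$ acts on $H_T^*(\pt)=\C[t_1,\ldots,t_n]$ by $w(t_i)=t_{w(i)}$, and each $t_i$ has cohomological degree $2$. Let $(i\;j)$ denote a transposition, and let $s_i=(i\;\,i+1)$. Restriction to the fixed points identifies $H_T^*(\Hess)$ with the ring of functions $f:S_n\to\C[t_1,\ldots,t_n]$ that satisfy the \textbf{GKM conditions}
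\begin{equation}\label{eq:GKM}
w(t_j-t_i)\ \text{ divides }\ f(w)-f\bigl(w\,(i\;j)\bigr)
\qquad\text{for all } w\in S_n \text{ and } i<j\le h(i);
\end{equation}
see \cite{Tym}. The \textbf{dot action} of $u\in S_n$ on this ring is given by $(u\cdot f)(w)=u\bigl(f(u^{-1}w)\bigr)$.

\subsection{Weyl group combinatorics}

Throughout, $\lambda=(\lambda_1,\lambda_2)=(p,q)$ with $p,q\ge1$ and $p+q=n$. The \textbf{Young subgroup} $S_\lambda$ is the stabilizer of the set $A:=[p]$. Each $w\in S_n$ factors uniquely as $w=yv$, where $y\in S_\lambda$ and $v$ is a \textbf{shortest coset representative}. This means that the one-line notation of $v$ lists $1,\ldots,p$ in increasing order, and likewise $p+1,\ldots,n$. Thus $v$ is determined by the set of positions $v^{-1}(A)=w^{-1}(A)$.

\textbf{Bruhat order} is generated by the steps $w<w\,(i\;j)$ with $i<j$ and $w(i)<w(j)$. Such a step exchanges two entries so that the smaller one moves to the right.

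\section{GKM classes for two-part compositions}\label{sec:classes}

Fix $k$ with $0\le k\le q$, and assume that
\begin{equation}\label{eq:hyp}
p=1\qquad\text{or}\qquad h(k+2)=n.
\end{equation}
We first recall the definitions from \cite{HPT}. For $0\le j\le q$, let $v_j$ be the shortest coset representative
\[
v_j=[\,p+1,\ldots,p+j,\ 1,\ p+j+1,\ldots,n,\ 2,\ldots,p\,].
\]
Put
\[
\mathcal{S}_k=\{\,v_k(t_j-t_i)\mid i<j\le h(i),\ v_k(i)>v_k(j)\,\}.
\]
For $w=yv$ factored as above, define
\begin{equation}\label{eq:def}
f_\lambda^{(k)}(w)=
\begin{cases}
\prod_{\beta\in\mathcal{S}_k}y(\beta)&\text{if } v\ge v_k,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

To rewrite this definition, divide the positions into three consecutive blocks
\[
[k],\qquad M:=[k+1,q+1],\qquad R:=[q+2,n].
\]
For $m\in M$, set $I_m:=\{m\}\cup R=v_{m-1}^{-1}(A)$ and
\begin{equation}\label{eq:P}
P_m:=\prod_{\substack{i\le k\\ h(i)>k}}(t_m-t_i)\ \cdot
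\prod_{\substack{r\in R,\ i\le k\\ h(i)\ge r}}(t_r-t_i)\ \cdot
\prod_{\substack{r\in R\\ i\in M\setminus\{m\}}}(t_r-t_i).
\end{equation}
We need two properties, both visible from the definitions.
\begin{enumerate}
\item[(a)] If $\sigma\in S_n$ fixes every position outside $M$, then $\sigma(P_m)=P_{\sigma(m)}$.
\item[(b)] Replacing an element of $I_m$ by a larger element of $[n]\setminus I_m$ gives a set $I_{m'}$ with $m'\in M$. Indeed, $R$ is a final segment of $[n]$, so the element replaced must be $m$.
\end{enumerate}

\begin{lemma}\label{lem:formula}
For all $w\in S_n$,
\[
f_\lambda^{(k)}(w)=
\begin{cases}
w(P_m)&\text{if } w^{-1}(A)=I_m \text{ for some } m\in M,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Write $w=yv$. A step up in Bruhat order either preserves the set of positions occupied by $A$ or replaces one of them by a larger one. So by (b), if $v\ge v_k$ then $v^{-1}(A)=I_m$ for some $m\in M$, that is, $v=v_{m-1}$. The converse holds because $v_k<v_{k+1}<\cdots<v_q$, each step moving the entry $1$ to the right. This identifies the support.

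The inversions of $v_k$ are the pairs of positions $(i,k+1)$ with $i\le k$, and the pairs $(i,r)$ with $r\in R$ and $i\in[k]\cup[k+2,q+1]$. For $i\ge k+2$ the condition $r\le h(i)$ is automatic by \eqref{eq:hyp}. Hence $\prod_{\beta\in\mathcal{S}_k}\beta=v_k(P_{k+1})$.

Now let $v=v_{m-1}$ with $m\in M$. The permutations $v_k$ and $v$ agree outside $M$, and $v_k(k+1)=1=v(m)$. Applying (a) to $\sigma=v^{-1}v_k$ gives
\[
f_\lambda^{(k)}(w)=yv_k(P_{k+1})=yv(P_m)=w(P_m).\qedhere
\]
\end{proof}

\begin{example}
Take $h=(3,4,5,6,6,6)$, $\lambda=(2,4)$, and $k=2$, as in \cite[Example 4.7]{HPT}. Then $M=\{3,4,5\}$, $R=\{6\}$, and
\[
P_3=(t_3-t_1)(t_3-t_2)(t_6-t_4)(t_6-t_5),\qquad
P_5=(t_5-t_1)(t_5-t_2)(t_6-t_3)(t_6-t_4).
\]
Applying $v_2=[3,4,1,5,6,2]$ to $P_3$, or $v_4=[3,4,5,6,1,2]$ to $P_5$, gives the value $(t_1-t_3)(t_1-t_4)(t_2-t_5)(t_2-t_6)$ found there.
\end{example}

\begin{theorem}\label{thm:class}
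Under the assumption \eqref{eq:hyp}, the function $f_\lambda^{(k)}$ lies in $H_T^{2|\mathcal{S}_k|}(\Hess)$.
\end{theorem}

\begin{proof}
The degree of $f=f_\lambda^{(k)}$ is clear from \eqref{eq:def}. Let $\tau=(i\;j)$ with $i<j\le h(i)$. Condition \eqref{eq:GKM} is symmetric in $w$ and $w\tau$, and it holds if $f$ vanishes at both. So we may assume that $w^{-1}(A)=I_m$ with $m\in M$. Then $f(w)=w(P_m)$ and $(w\tau)^{-1}(A)=\tau(I_m)$.

Suppose that $\tau(I_m)=I_{m'}$ for some $m'\in M$. Then $m'=m$ or $\tau=(m\;m')$. By (a), the difference $f(w)-f(w\tau)=w(P_m-\tau P_{m'})$ is accordingly $w(P_m-\tau P_m)$ or $0$. This suffices, since $t_j-t_i$ divides $P-\tau P$ for every polynomial $P$.

Otherwise $f(w\tau)=0$. By (b) we have $j\in I_m$ and $i\notin I_m$. If $j=m$, then $\tau(I_m)=\{i\}\cup R$, which forces $i\le k$. Whether $j=m$ or $j\in R$, the inequality $h(i)\ge j$ now shows that $t_j-t_i$ is one of the factors in \eqref{eq:P}. Hence $w(t_j-t_i)$ divides $f(w)$.
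\end{proof}

\section{Linear independence for an $S_n$-orbit}\label{sec:orbit}

We keep the assumption \eqref{eq:hyp}. By Lemma~\ref{lem:formula}, the value of $u\cdot f_\lambda^{(k)}$ at $w$ is $w(P_m)$ if $w(I_m)=u(A)$ for some $m\in M$, and is $0$ otherwise. So this class depends only on the $p$-element set $J=u(A)$, and we denote it by $f_J^{(k)}$. We have $u\cdot f_J^{(k)}=f_{u(J)}^{(k)}$ for all $u$ and $J$. For any coefficients $c_J$,
\begin{equation}\label{eq:comb}
\sum_J c_J\,f_J^{(k)}(w)=\sum_{m\in M}c_{w(I_m)}\,w(P_m).
\end{equation}

\begin{theorem}\label{thm:orbit}
Assume \eqref{eq:hyp} and $h(1)\le k\le q$. Then
\begin{enumerate}
\item the $\binom np$ classes $f_J^{(k)}$ are linearly independent over $H_T^*(\pt)$, and
\item the stabilizer of $f_J^{(k)}$ is the stabilizer of $J$, which is conjugate to $S_\lambda$.
\end{enumerate}
Consequently, these classes span a subrepresentation isomorphic to $H_T^*(\pt)\otimes_\C\mathrm{Ind}_{S_\lambda}^{S_n}(\mathbf{1})$.
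\end{theorem}

The proof rests on an elementary lemma. Let $N\subseteq[n]$ have $q+1$ elements, and let $d_a\in\C(t_1,\ldots,t_n)$ be given for each $a\in N$. For $0\le\ell\le k\le q$ and a bijection $w:[q+1]\to N$, put
\begin{equation}\label{eq:E}
E_{\ell,k}(w):=\sum_{a\in N\setminus w([\ell])}d_a\prod_{i=\ell+1}^{k}(t_a-t_{w(i)}).
\end{equation}
Only the terms $a=w(m)$ with $m>k$ can be nonzero, and $E_{\ell,k}(w)$ depends only on $w(1),\ldots,w(k)$.

\begin{lemma}\label{lem:diff}
Let $1\le\ell\le k\le q$.
\begin{enumerate}
\item If $\ell<k$, then $E_{\ell,k}(w)-E_{\ell,k}(ws_k)=(t_{w(k+1)}-t_{w(k)})\,E_{\ell,k-1}(w)$.
\item If $E_{\ell,k}(w)=0$ for every $w$, then $d_a=0$ for every $a\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\ell<k$, replacing $w$ by $ws_k$ in \eqref{eq:E} changes only the last factor of each product, from $t_a-t_{w(k)}$ to $t_a-t_{w(k+1)}$. This proves (1).

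For (2), repeated use of (1) shows that $E_{\ell,\ell}(w)=\sum_{m=\ell+1}^{q+1}d_{w(m)}$ vanishes for every $w$. Comparing $w$ with $ws_\ell$ gives $d_{w(\ell)}=d_{w(\ell+1)}$. Since $w$ is arbitrary, the $d_a$ have a common value $d$. Then $(q+1-\ell)\,d=0$, so $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Let $\ell=\ell_k:=|\{i\mid h(i)\le k\}|$. Then $\ell\le k$, and $\ell\ge1$ because $h(1)\le k$. Since $h$ is nondecreasing, \eqref{eq:P} can be written as
\[
P_m=C\cdot\frac{\prod_{i=\ell+1}^k(t_m-t_i)}{\prod_{r\in R}(t_r-t_m)},
\]
where $C$ is a nonzero polynomial that does not depend on $m$. Given coefficients $c_J$, fix $D\subseteq[n]$ with $|D|=p-1$, and take
\[
N=[n]\setminus D,\qquad d_a=\frac{c_{D\cup\{a\}}}{\prod_{b\in D}(t_b-t_a)}.
\]
For every $w\in S_n$ with $w(R)=D$, equation \eqref{eq:comb} becomes
\begin{equation}\label{eq:reduce}
\sum_J c_J\,f_J^{(k)}(w)=w(C)\,E_{\ell,k}\bigl(w|_{[q+1]}\bigr).
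\end{equation}
Every bijection $[q+1]\to N$ is the restriction of such a $w$. So if $\sum_Jc_Jf_J^{(k)}=0$, then Lemma~\ref{lem:diff}(2) gives $c_{D\cup\{a\}}=0$ for all $a\notin D$. As $D$ was arbitrary, this proves (1). In particular the $f_J^{(k)}$ are distinct, and the remaining assertions follow from $u\cdot f_J^{(k)}=f_{u(J)}^{(k)}$.
\end{proof}

\begin{remark}\label{rem:sharp}
Under \eqref{eq:hyp}, the family $(f_J^{(k)})_J$ is linearly independent exactly when $h(1)\le k$ or $k=q$. Indeed, for $k=q$ its members have disjoint nonempty supports. If instead $k<q$ and $k<h(1)$, then \eqref{eq:reduce} holds with $\ell=0$. Choose $c_J=\prod_{a\in J,\,b\notin J}(t_a-t_b)^{-1}$. Up to a factor independent of $a$, we then have $d_a=\prod_{b\in N\setminus\{a\}}(t_a-t_b)^{-1}$. By Lagrange interpolation, $E_{0,k}(w)$ is that factor times the coefficient of $z^q$ in $\prod_{i=1}^k(z-t_{w(i)})$, which is zero. Clearing denominators gives a nontrivial relation.
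\end{remark}

\section{Linear independence between $S_n$-orbits}\label{sec:union}

In this section $\lambda=(1,n-1)$, so \eqref{eq:hyp} holds for every $k$. We write $f_a^{(k)}$ for $f_{\{a\}}^{(k)}$. Here $R$ is empty, $C=1$, and $N=[n]$. Thus \eqref{eq:reduce} says that $\sum_a d_af_a^{(k)}=E_{\ell_k,k}$ as functions on $S_n$.

\begin{theorem}\label{thm:union}
Let $\lambda=(1,n-1)$ and let $h$ be connected. Then the classes $f_a^{(k)}$ with $a\in[n]$ and $h(1)\le k\le n-1$ are linearly independent over $H_T^*(\pt)$. Consequently, they span a direct sum of $n-h(1)$ copies of $H_T^*(\pt)\otimes_\C\mathrm{Ind}_{S_\lambda}^{S_n}(\mathbf{1})$, one for each $k$.
\end{theorem}

\begin{proof}
Suppose there is a nontrivial relation. Let $k$ be the largest superscript that occurs in it, and let $d_a$ be the coefficient of $f_a^{(k)}$. For $k'<k$, the value $f_a^{(k')}(w)$ depends only on $w(1),\ldots,w(k')$, so it is unchanged when $w$ is replaced by $ws_k$. The relation therefore gives $E_{\ell_k,k}(w)=E_{\ell_k,k}(ws_k)$ for all $w$. Since $h(1)\le k<h(k)$, we have $1\le\ell_k<k$. Lemma~\ref{lem:diff}(1) shows that $E_{\ell_k,k-1}$ vanishes identically. By Lemma~\ref{lem:diff}(2) every $d_a$ is zero, a contradiction.
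\end{proof}

We end with two illustrations.

\begin{example}
Let $n\ge5$. For $h=(n-2,n-1,n,\ldots,n)$, Theorem~\ref{thm:union} gives the two independent orbits in degree $2(n-3)$ that are studied in \cite[Section 6]{HPT}. For $h=(2,3,\ldots,n,n)$ and $2\le k\le n-1$, we have $f_a^{(k)}(w)=t_a-t_{w(k)}$ if $w^{-1}(a)>k$, and $f_a^{(k)}(w)=0$ otherwise. The theorem then gives $n-2$ independent orbits in $H_T^2(\Hess)$, a case excluded by the degree hypothesis of \cite[Theorem 6.2]{HPT}.
\end{example}

\begin{thebibliography}{AHHM19}

\bibitem[AHHM19]{AHHM}
H.~Abe, M.~Harada, T.~Horiguchi, and M.~Masuda,
\emph{The cohomology rings of regular nilpotent Hessenberg varieties in Lie type A},
Int. Math. Res. Not. IMRN (2019); arXiv:1512.09072.

\bibitem[AHM19]{AHM}
H.~Abe, T.~Horiguchi, and M.~Masuda,
\emph{The cohomology rings of regular semisimple Hessenberg varieties for $h=(h(1),n,\ldots,n)$},
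J. Comb. \textbf{10} (2019); arXiv:1704.00934.

\bibitem[AB21]{AB}
A.~Ayzenberg and V.~Buchstaber,
\emph{Manifolds of isospectral matrices and Hessenberg varieties},
Int. Math. Res. Not. IMRN (2021).

\bibitem[AMS22]{AMS}
A.~Ayzenberg, M.~Masuda, and T.~Sato,
\emph{The second cohomology of regular semisimple Hessenberg varieties from GKM theory},
Tr. Mat. Inst. Steklova \textbf{317} (2022), 5--26; arXiv:2203.11580.

\bibitem[BC18]{BC}
P.~Brosnan and T.~Y.~Chow,
\emph{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties},
Adv. Math. \textbf{329} (2018), 955--1001.

\bibitem[CHL20]{CHL}
S.~Cho, J.~Hong, and E.~Lee,
\emph{Bases of the equivariant cohomologies of regular semisimple Hessenberg varieties},
arXiv:2008.12500.

\bibitem[CP26]{CP}
S.~Cho and S.~Park,
\emph{Permutation module decomposition of the cohomology of Hessenberg varieties associated with lollipop graphs},
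arXiv:2607.03284.

\bibitem[GKM98]{GKM}
M.~Goresky, R.~Kottwitz, and R.~MacPherson,
\emph{Equivariant cohomology, Koszul duality, and the localization theorem},
Invent. Math. \textbf{131} (1998), 25--83.

\bibitem[GP16]{GP16}
M.~Guay-Paquet,
\emph{A second proof of the Shareshian--Wachs conjecture, by way of a new Hopf algebra},
arXiv:1601.05498.

\bibitem[GP25]{GP25}
M.~Guay-Paquet,
\emph{Divided difference operators for Hessenberg representations},
arXiv:2507.05614.

\bibitem[HPT22]{HPT}
M.~Harada, M.~Precup, and J.~Tymoczko,
\emph{Toward permutation bases in the equivariant cohomology rings of regular semisimple Hessenberg varieties},
La Matematica \textbf{1} (2022); arXiv:2101.03191. Statement numbers refer to the arXiv version.

\bibitem[Hik24]{Hik}
T.~Hikita,
\emph{A proof of the Stanley--Stembridge conjecture},
arXiv:2410.12758.

\bibitem[Hor18]{Hor}
T.~Horiguchi,
\emph{The cohomology rings of regular nilpotent Hessenberg varieties and Schubert polynomials},
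arXiv:1801.07930.

\bibitem[KL23]{KL}
Y.-H.~Kiem and D.~Lee,
\emph{Geometry of the twin manifolds of regular semisimple Hessenberg varieties and unicellular LLT polynomials},
arXiv:2307.01130.

\bibitem[Ope26]{OAI}
OpenAI,
\emph{Elementary positivity of chromatic quasisymmetric functions},
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[SW16]{SW}
J.~Shareshian and M.~L.~Wachs,
\emph{Chromatic quasisymmetric functions},
Adv. Math. \textbf{295} (2016), 497--551.

\bibitem[Tym08]{Tym}
J.~S.~Tymoczko,
\emph{Permutation actions on equivariant cohomology of flag varieties},
in Toric topology, Contemp. Math. \textbf{460}, Amer. Math. Soc., 2008, 365--384; arXiv:0706.0460.

\end{thebibliography}

\end{document}
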